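\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ax}{\text{-}\mathrm{ax}}
\newcommand{\RAF}{\boldsymbol{\Omega}^1_{\alpha\ax}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ad}{\operatorname{Ad}}
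\newcommand{\Mat}{\mathrm{M}_N(\mathbb{C})}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{An ODE approach to rough Uhlenbeck compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chevyrev, Klose and Mohamed proved that a rough connection on the unit square, given in an axial gauge together with its iterated line integrals, is gauge equivalent to a much more regular connection that depends on it in a locally Lipschitz way. They solve a singular elliptic equation on small squares using regularity structures, and then patch the solutions together. We give a short, self-contained proof in which the gauge transformation is obtained on the whole square from a linear ODE in the scale of mollification. The proof also widens the range of exponents from $\alpha>\frac49$, $\beta<6\alpha-2$ to $\alpha>\frac13$, $\beta\le2\alpha$. The last inequality cannot be improved in general.
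\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact connected Lie group $G\subset\mathrm U(N)$ with Lie algebra $\fg$, and let $\Lambda=[0,1]^2$. A connection is a $\fg$-valued $1$-form $A$ on $\Lambda$. A gauge transformation $g\colon\Lambda\to G$ sends it to
\[
A^g=gAg^{-1}-(\dd g)g^{-1}.
\]
Uhlenbeck's theorem \cite{Uhl82} provides a gauge in which $A$ is one derivative more regular than its curvature, provided the curvature lies in a suitable $L^p$ space.

The two-dimensional Yang--Mills measure is out of reach of that theorem. In the axial gauge $A_2=0$ its curvature is white noise. Its integral along a segment $\ell$ behaves like a Brownian increment and is of order $|\ell|^\alpha$ for $\alpha<\frac12$. One looks for a gauge in which line integrals are of order $|\ell|^\beta$ with $\beta$ close to $1$, as they are for the Gaussian free field.

\topic{Prior work.}
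Such a gauge was first found by Chevyrev \cite{Che19}, for axis-parallel segments, by an induction over lattice scales. The spaces $\Omega^1_\beta$, which allow all segments, come from \cite{CCHS22}, and \cite{CS23} reaches them through the Langevin dynamic.

Chevyrev, Klose and Mohamed \cite{CKM26} isolated a deterministic statement, which they call \emph{rough Uhlenbeck compactness}. They enhance $A$ by its iterated line integrals. They then show that the enhanced object can be gauge transformed into $\Omega^1_\beta$, with polynomial bounds and Lipschitz dependence. Their proof builds a regularity structure for the Coulomb gauge equation, constructs its model from the enhancement, solves the equation for small data, and patches the local solutions. We know of no other proof.

\topic{Summary of contributions.}
We prove this theorem without any PDE, regularity structure, smallness assumption or patching. The gauge transformation is explicit. Fix $T\in(0,\frac18]$ and $\rho\in C_c^\infty((0,1)^2)$ with $\rho\ge0$ and $\int\rho=1$. For $A=A_1\dd x_1$, we take $g=g_0$, where for each $x\in\Lambda$
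\begin{equation}\label{eq:ODE}
\partial_tg_t(x)=g_t(x)\psi_t(x),\quad g_T(x)=1,\qquad
\psi_t(x)=\int\rho(z)\,(z_1-x_1)\,A_1\big((1-t)x+tz\big)\,\dd z .
\end{equation}
Only the definitions are taken from \cite{CKM26}. Every estimate we use is proved below.

\topic{Comparison with prior works.}
The ingredients have known ancestors.
\begin{itemize}
\item Building a gauge by multiplying contributions from successive scales goes back to Tao's work on wave maps \cite{Tao01}. Versions given by an ODE in the scale are the caloric gauge \cite{Tao04} and the diffusion gauge of Sterbenz and Tataru \cite[Prop.~3.1]{ST10}. Equation \eqref{eq:ODE} adapts this idea.
\item Averaging the radial homotopy over its centre $z$ is the idea behind the regularised Poincar\'e operator \cite{CM10}. Averaged radial gauges appear in \cite{TT04}.
\item The integrations by parts in Lemma~\ref{lem:moll} are as in \cite{Che19} and \cite[Sec.~4]{CKM26}.
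\item Lemma~\ref{lem:Davie} is a linear case of Davie's estimate \cite{Dav08}; see also \cite{FPM08}. Lemma~\ref{lem:close} is a sewing argument in the sense of \cite{Gub04}, close in spirit to \cite[Sec.~3]{CCHS22}.
\item The algebra $\cE_\delta$ in Section~\ref{sec:alg} is a form of the familiar device of encoding difference quotients in triangular matrices.
\end{itemize}
The new point is that the gauge \eqref{eq:ODE} suffices for rough Uhlenbeck compactness. It is not a Coulomb gauge, and the theorem does not ask for one. We do not reprove the local Coulomb gauge result of \cite[Sec.~6.1]{CKM26}.

\subsection{Main results, strategy, and outline}

The space $\RAF$ of rough additive functions, the space $\Omega^1_\beta$, and the set $\fG^{2\alpha}_A$ of controlled gauge transformations are recalled in Section~\ref{sec:RAF}, together with their norms.

\begin{theorem}[Rough Uhlenbeck compactness]\label{thm:main}
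Let $\alpha\in(\frac13,\frac12)$, $\beta\in(0,2\alpha]$ and $\theta=\frac{2+\beta}{2\alpha}$. There is a constant $C=C(\alpha,\beta,G)$ and, for each $T\in(0,\frac18]$, a map $\boldsymbol g_T\colon\RAF\to C(\Lambda;G)$ with the following properties. Write $g=\boldsymbol g_T(\bfA)$ and $\bar g=\boldsymbol g_T(\bar\bfA)$.
\begin{enumerate}
\item[(i)] One has $g\in\fG^{2\alpha}_A$ and $A^g\in\Omega^1_\beta$. If $\bfA$ is the lift of a smooth form, then $g$ is smooth on $\Lambda$. If $\bfA=0$, then $g=1$.
\item[(ii)] For all $\bfA,\bar\bfA\in\RAF$, with $R=T^{-\alpha}+\tn{\bfA}_{\alpha\ax}+\tn{\bar\bfA}_{\alpha\ax}$,
\begin{equation}\label{eq:main}
|A^g-\bar A^{\bar g}|_\beta\le CT^\alpha R^{\theta}\,\tn{\bfA;\bar\bfA}_{\alpha\ax},
\qquad
\tn{g;\bar g}_{2\alpha}\le CT^\alpha R^{2}\,\tn{\bfA;\bar\bfA}_{\alpha\ax}.
\end{equation}
\end{enumerate}
\end{theorem}

Two choices of $T$ give the two forms of the theorem in \cite{CKM26}.

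\begin{corollary}\label{cor:CKM}
Let $\alpha\in(\frac13,\frac12)$ and $\beta\in(0,2\alpha]$. The following hold with $C=C(\alpha,\beta,G)$.
\begin{enumerate}
\item[(a)] For $T=\frac18$ and all $\bfA,\bar\bfA\in\RAF$,
\begin{align*}
|A^g|_\beta&\le C(1+\tn{\bfA}_{\alpha\ax})^{\frac{2+\beta-\alpha}{\alpha}}\tn{\bfA}_{\alpha\ax},\\
|A^g-\bar A^{\bar g}|_\beta&\le C(1+\tn{\bfA}_{\alpha\ax}+\tn{\bar\bfA}_{\alpha\ax})^{\frac{2+\beta-\alpha}{\alpha}}\tn{\bfA;\bar\bfA}_{\alpha\ax}.
\end{align*}
\item[(b)] For $R_0\ge1$, $T=\frac18R_0^{-1/\alpha}$ and $\tn{\bfA}_{\alpha\ax},\tn{\bar\bfA}_{\alpha\ax}\le R_0$,
\[
|A^g-\bar A^{\bar g}|_\beta\le CR_0^{\frac{2+\beta}{2\alpha}-1}\tn{\bfA;\bar\bfA}_{\alpha\ax},
\qquad
\tn{g;\bar g}_{2\alpha}\le CR_0\,\tn{\bfA;\bar\bfA}_{\alpha\ax}.
\]
\end{enumerate}
\end{corollary}

Since $6\alpha-2<2\alpha$ and $\fG^{2\alpha}_A\subset\fG^{3\alpha/2}_A$, part (a) contains the main theorem \cite[Thm.~1.1]{CKM26}. That theorem assumes $\alpha>\frac49$ and $\beta<6\alpha-2$, and it allows the gauges to depend on the pair $(\bfA,\bar\bfA)$. Here a single map serves for all pairs.

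Part (b) contains the refinement on bounded sets in \cite[Sec.~6.2]{CKM26}, because $R_0\le R_0^{1/\alpha-1}$. It can therefore replace that refinement in the application to the Yang--Mills measure in \cite[Sec.~6.3]{CKM26}. We do not revisit the probabilistic estimates made there.

\begin{remark}[Sharpness]
Let $G=\mathrm U(1)$ and $A=\mathrm i\,\varepsilon^{2\alpha-1}\chi(x/\varepsilon)\,\dd x_1$, where $\chi$ is a bump function. Then $\tn{\bfA}_{\alpha\ax}$ stays bounded as $\varepsilon\to0$. For a suitable fixed triangle $P$, the gauge invariant quantity $A(\partial(\varepsilon P))$ is a non-zero constant times $\varepsilon^{2\alpha}$. So no bound on $|A^g|_\beta$ is possible for $\beta>2\alpha$.
\end{remark}

\topic{Proof outline.}
By density it is enough to prove estimates for smooth $A$. Let $U(x,y)$ be the holonomy of $A$ along the segment from $x$ to $y$.

Section~\ref{sec:gauge} shows that $g(y)=g(x)(1+A([x,y]))+O(|x-y|^{2\alpha})$. The holonomy $U(x,y)$ has the same first order expansion, so the holonomy $g(x)U(x,y)g(y)^{-1}$ of $A^g$ is $1+O(|x-y|^{2\alpha})$.

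Section~\ref{sec:hol} shows that the holonomy around a triangle $P$ is $1+O(|P|^\alpha)$, a bound that survives gauge transformations. In Section~\ref{sec:RUC}, a dyadic sum turns these two facts about the holonomy of $A^g$ into a bound on $|A^g|_\beta$.

We do all of this for forms with values in an arbitrary normed algebra. The Lipschitz estimates then need no separate proof, since they are the same bounds applied to the pair $(A,\bar A)$.

\subsection{Notation and preliminaries}

We fix $\alpha\in(\frac13,\frac12)$, $\beta\in(0,2\alpha]$ and $\rho$. The constants in $\lesssim$ and $O(\cdot)$ depend only on these, unless we say otherwise.

The oriented segment from $x$ to $y$ is denoted $[x,y]$, and $\cX$ is the set of segments in $\Lambda$ of length at most $\frac14$. We write $[x,y]\sim[\bar x,\bar y]$ if $x_1=\bar x_1$ and $y_1=\bar y_1$. For $\ell\sim\bar\ell$, the area between the two segments is $\Area(\ell,\bar\ell)$. The area of a triangle $P$ is $|P|$.

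\section{Rough additive functions}\label{sec:RAF}

The definitions in the first two subsections are those of \cite[Sec.~2]{CKM26}.

\subsection{Spaces of connections}

For a smooth $1$-form $A$ and $\ell=[x,y]$, put
\[
A(\ell)=\int_\ell A,\qquad \ell_A(t)=A([x,x+t(y-x)]),\qquad \bA(\ell)=\int_0^1\ell_A(t)\otimes\dd\ell_A(t).
\]
The pair $\bfA=(A,\bA)$ is the \emph{lift} of $A$. With suprema over segments in $\cX$, let
\begin{align*}
|A|_{\alpha\ax}&=\sup_\ell\frac{|A(\ell)|}{|\ell|^\alpha}+\sup_{\ell\sim\bar\ell}\frac{|A(\ell)-A(\bar\ell)|}{\Area(\ell,\bar\ell)^\alpha},\\
\|\bA\|_{2\alpha\ax}&=\sup_\ell\frac{|\bA(\ell)|}{|\ell|^{2\alpha}}+\sup_{\ell\sim\bar\ell}\frac{|\bA(\ell)-\bA(\bar\ell)|}{(|\ell|\vee|\bar\ell|)^\alpha\Area(\ell,\bar\ell)^\alpha}.
\end{align*}
Set $\tn{\bfA;\bar\bfA}_{\alpha\ax}=|A-\bar A|_{\alpha\ax}+\|\bA-\bar\bA\|_{2\alpha\ax}^{1/2}$ and $\tn{\bfA}_{\alpha\ax}=\tn{\bfA;0}_{\alpha\ax}$. The space $\RAF$ is the closure, in this metric, of the lifts of smooth $\fg$-valued forms $A_1\dd x_1$. Its elements are pairs of functions on $\cX$.

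The Banach space $\Omega^1_\beta$ is the closure of all smooth $\fg$-valued $1$-forms under
\[
|B|_\beta=\sup_{\ell\in\cX}\frac{|B(\ell)|}{|\ell|^\beta}+\sup_P\frac{|B(\partial P)|}{|P|^{\beta/2}},
\]
where $P$ ranges over triangles in $\Lambda$ of diameter at most $\frac14$.

\subsection{Controlled gauge transformations}

Let $\bfA\in\RAF$. An element of $\fG_A^{2\alpha}$ is an $\alpha$-H\"older map $g\colon\Lambda\to G$, together with an $\alpha$-H\"older map $g'$ into the linear operators on $\Mat$, such that
\[
r^g([x,y]):=g(y)-g(x)-g'(x)A([x,y])
\]
is bounded by a multiple of $|x-y|^{2\alpha}$ on $\cX$. Lowering the exponents gives the larger sets $\fG_A^\gamma$ for $\gamma<2\alpha$.

In this paper $g'(x)$ is always left multiplication by $g(x)$. The distance between controlled gauge transformations in \cite{CKM26} is then equivalent to
\[
\tn{g;\bar g}_{2\alpha}=|g-\bar g|_{C^\alpha}+\sup_{\ell\in\cX}|\ell|^{-2\alpha}|r^g(\ell)-r^{\bar g}(\ell)|.
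\]

The transformed connection is $A^g(\ell)=\int_\ell\Ad_g\dd\bfA-\int_\ell(\dd g)g^{-1}$. Both terms are rough integrals, that is, limits of compensated Riemann sums \cite{Gub04,FH20}. Let us write these sums out.

The Gubinelli derivatives of $g$, $g^{-1}$ and $\Ad_g$ in a direction $a\in\fg$ are $ga$, $-ag^{-1}$ and $b\mapsto g(ab-ba)g^{-1}$. Put $\mu(a\otimes b)=ab$ and $\mu'(a\otimes b)=ba$. A piece $I=[u,v]$ of a partition of $\ell$ contributes
\[
g(u)\big(A(I)+(\mu-\mu')\bA(I)\big)g(u)^{-1}
\quad\text{and}\quad
\big(g(v)-g(u)-g(u)\mu'\bA(I)\big)g(u)^{-1}
\]
to the first and second integral respectively. Subtracting, we get
\begin{equation}\label{eq:Riemann}
A^g(\ell)=\lim_{\text{mesh}\to0}\sum_I\Theta(I),\qquad
\Theta(I)=\big(g(u)V(I)-g(v)\big)g(u)^{-1},\qquad V=1+A+\mu\bA .
\end{equation}

\subsection{Algebra-valued connections}\label{sec:alg}

By an \emph{algebra} we mean a finite-dimensional real unital algebra $\cE$ with a submultiplicative norm such that $\|1\|=1$. The basic example is $\Mat$ with the operator norm. Implicit constants never depend on $\cE$.

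For smooth $\cE$-valued forms we define $|\cdot|_\beta$, $A^g$, $r^g$, $V$ and $\Theta$ by the formulas above. We abbreviate $A^{(2)}(\ell)=\mu\bA(\ell)=\int_0^1\ell_A\,\dd\ell_A$.

\begin{definition}
A smooth $\cE$-valued form $A=A_1\dd x_1$ is \emph{$R$-bounded} if, for all $\ell\sim\bar\ell$ in $\cX$, with $L=|\ell|\vee|\bar\ell|$ and $S=\Area(\ell,\bar\ell)$,
\begin{align}
\|A(\ell)\|&\le R|\ell|^\alpha, & \|A(\ell)-A(\bar\ell)\|&\le RS^\alpha,\label{eq:level1}\\
\|A^{(2)}(\ell)\|&\le R^2|\ell|^{2\alpha}, & \|A^{(2)}(\ell)-A^{(2)}(\bar\ell)\|&\le R^2L^\alpha S^\alpha.\label{eq:level2}
\end{align}
\end{definition}

For $\delta>0$, let $\cE_\delta$ be $\cE\times\cE$ with the componentwise product and the norm
\[
\|(u,\bar u)\|_\delta=\max(\|u\|,\|\bar u\|)+\delta^{-1}\|u-\bar u\|.
\]
This is again an algebra, because $uv-\bar u\bar v=(u-\bar u)v+\bar u(v-\bar v)$. Integrals, inverses and solutions of linear ODEs in $\cE_\delta$ are computed componentwise. A bound $\|(u,\bar u)\|_\delta\le c$ implies $\|u-\bar u\|\le c\delta$.

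\section{Construction of the gauge}\label{sec:gauge}

Let $A=A_1\dd x_1$ be smooth and $\cE$-valued, and let $T\in(0,\frac18]$. Since $\Lambda$ is convex, $H_z(t,x)=(1-t)x+tz$ maps $[0,T]\times\Lambda$ into $\Lambda$ for each $z\in\Lambda$. Define a $1$-form on $[0,T]\times\Lambda$ by averaging pull-backs:
\[
\cA=\int\rho(z)\,H_z^*A\,\dd z=\psi_t\,\dd t+a_t,\qquad
a_t(x)=\Big((1-t)\int\rho(z)A_1(H_z(t,x))\,\dd z\Big)\dd x_1 .
\]
Here $\psi_t$ is the function in \eqref{eq:ODE}. Differentiating under the integral gives
\begin{equation}\label{eq:curl}
\partial_ta_t-\dd\psi_t=(1-t)\int\rho(z)\,(\partial_2A_1)(H_z(t,x))\,\big((z_2-x_2)\dd x_1-(z_1-x_1)\dd x_2\big)\,\dd z .
\end{equation}

Let $g_t$ solve \eqref{eq:ODE} for $t\in[0,T]$, and put $g=g_0$. The equation is linear with smooth coefficients, so $g_t(x)$ is invertible and smooth on $[0,T]\times\Lambda$. It takes values in $G$ if $A$ takes values in $\fg$, and it equals $1$ if $A=0$.

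\begin{lemma}\label{lem:moll}
Suppose that \eqref{eq:level1} holds for some $R>0$. Then, on $(0,T]\times\Lambda$,
\[
\|\psi_t\|+\|a_t\|\lesssim Rt^{\alpha-1},\qquad \|\partial_ta_t-\dd\psi_t\|\lesssim Rt^{2\alpha-2}.
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$. Write $w(z)=H_z(t,x)$ and $J(z)=t\int_0^{z_1}A_1(w(s,z_2))\,\dd s$. Then $J(z)$ is the integral of $A$ along a horizontal segment of length at most $t$. The segments for $z$ and $(z_1,0)$ are $\sim$-equivalent and enclose an area of at most $t^2$. Hence
\[
\|J(z)\|\le Rt^\alpha,\qquad \|J(z)-J(z_1,0)\|\le Rt^{2\alpha}.
\]
For $\chi\in C_c^\infty((0,1)^2)$, integration by parts gives
\begin{align*}
\int\chi(z)\,A_1(w(z))\,\dd z&=-t^{-1}\int\partial_1\chi(z)\,J(z)\,\dd z,\\
\int\chi(z)\,(\partial_2A_1)(w(z))\,\dd z&=t^{-2}\int\partial_1\partial_2\chi(z)\,\big(J(z)-J(z_1,0)\big)\,\dd z .
\end{align*}
Take $\chi(z)=\rho(z)$ and $\chi(z)=(z_i-x_i)\rho(z)$, and use \eqref{eq:curl}.
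\end{proof}

The following assumption is in force until the end of Section~\ref{sec:apriori}.

\begin{assumption}\label{ass}
The form $A$ is $R$-bounded for some $R\ge T^{-\alpha}$, and $\|g_t(x)^{\pm1}\|\le2$ on $[0,T]\times\Lambda$.
\end{assumption}

Note that $R\ge1$ and $R^{-1/\alpha}\le T$.

\begin{proposition}\label{prop:controlled}
For all $x,y\in\Lambda$ and $\ell\in\cX$,
\[
\|g(y)-g(x)\|\lesssim R|x-y|^\alpha,\qquad \|r^g(\ell)\|\lesssim R^2|\ell|^{2\alpha}.
\]
\end{proposition}

\begin{proof}
Let $b_t=g_ta_tg_t^{-1}-(\dd g_t)g_t^{-1}$. Since $\partial_tg_t=g_t\psi_t$,
\[
\partial_tb_t=g_t\big(\partial_ta_t-\dd\psi_t+\psi_ta_t-a_t\psi_t\big)g_t^{-1},\qquad b_T=a_T .
\]
Lemma~\ref{lem:moll} gives $\|\partial_tb_t\|\lesssim R^2t^{2\alpha-2}$ and $\|b_T\|\lesssim RT^{\alpha-1}\le R^2T^{2\alpha-1}$. As $2\alpha<1$, integrating from $t$ to $T$ yields
\begin{equation}\label{eq:b}
\|b_t\|\lesssim R^2t^{2\alpha-1}.
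\end{equation}

Now let $\ell=[x,y]$, $t=|x-y|>0$ and $\eta=Rt^\alpha$. If $\eta\ge1$, both claims follow from $\|g\|\le2$ and \eqref{eq:level1}. So assume $\eta\le1$, which implies $t\le T$.

Let $\Gamma$ be the polygonal path $(0,x)\to(t,x)\to(t,y)\to(0,y)$ in $[0,T]\times\Lambda$. The function $\tilde g(s,u)=g_s(u)$ has full differential
\[
\dd\tilde g=\tilde g\cA-b\tilde g,
\]
where $b$ has no component in the scale direction. By Lemma~\ref{lem:moll} and \eqref{eq:b}, we have $\int_\Gamma\|\cA\|\lesssim\eta$ and $\int_\Gamma\|b\|\lesssim\eta^2$. Therefore $\tilde g=g(x)+O(\eta)$ along $\Gamma$, which proves the first claim. Inserting this back into $\dd\tilde g$ gives
\begin{equation}\label{eq:gexp}
g(y)-g(x)=g(x)\int_\Gamma\cA+O(\eta^2).
\end{equation}

By definition, $\int_\Gamma\cA$ is the $\rho$-average over $z$ of the integral of $A$ along $H_z(\Gamma)$. The path $H_z(\Gamma)$, followed by $[y,x]$, is a closed polygon with four sides in $\cX$. Its bounding rectangle has sides of length at most $3t$.

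Project each side of the polygon vertically onto the bottom of that rectangle. By \eqref{eq:level1}, this changes the integral of $A$ along the side by at most $R(9t^2)^\alpha$. The four projections form a closed path inside a line, so their integrals add up to zero. Hence
\[
\int_\Gamma\cA=A(\ell)+O(Rt^{2\alpha}).
\]
Since $Rt^{2\alpha}\le\eta^2$, the second claim follows from \eqref{eq:gexp}.
\end{proof}

\section{Holonomy bounds}\label{sec:hol}

For a smooth path $X$ from $[0,1]$ to an algebra, let $X_{s,t}=X_t-X_s$ and $\bX_{s,t}=\int_s^tX_{s,r}\,\dd X_r$. Let $U_{s,t}$ solve $\partial_tU_{s,t}=U_{s,t}\dot X_t$ with $U_{s,s}=1$.

\begin{lemma}\label{lem:Davie}
There are $K>0$ and $\eta_0\in(0,\frac13]$, depending only on $\alpha$, with the following property. Suppose that $0<\eta\le\eta_0$ and that
\[
\|X_{s,t}\|\le\eta(t-s)^\alpha,\qquad\|\bX_{s,t}\|\le\eta^2(t-s)^{2\alpha}\qquad\text{for all }s\le t.
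\]
Then $\|U_{0,1}-1-X_{0,1}-\bX_{0,1}\|\le K\eta^3$ and $\|U_{0,1}-1\|\le3\eta$.
\end{lemma}

\begin{proof}
Put $\kappa=2^{3\alpha}-2>0$ and $K=6/\kappa$. Choose $\eta_0\le\frac13$ with $K\eta_0\le1$ and $4\eta_0+K\eta_0^3\le\kappa/2$.

Let $V_{s,t}=1+X_{s,t}+\bX_{s,t}$, and let $e_n$ be the maximum of $\|U_{s,t}-V_{s,t}\|$ over the dyadic intervals of length $2^{-n}$. We prove by downward induction that $e_n\le K(\eta2^{-n\alpha})^3$. This holds for large $n$: since $X$ is smooth, $8^ne_n$ is bounded.

For the induction step, let $u$ be the midpoint of a dyadic interval $[s,t]$ of length $2^{-n}$, and put $\zeta=\eta2^{-(n+1)\alpha}$. We have $U_{s,t}=U_{s,u}U_{u,t}$. By Chen's identity,
\[
V_{s,u}V_{u,t}-V_{s,t}=X_{s,u}\bX_{u,t}+\bX_{s,u}X_{u,t}+\bX_{s,u}\bX_{u,t},
\]
which has norm at most $3\zeta^3$. Also $\|V_{s,u}\|,\|V_{u,t}\|\le1+2\eta$. If $e_{n+1}\le K\zeta^3$, it follows that
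\[
e_n\le(2+4\eta)e_{n+1}+e_{n+1}^2+3\zeta^3\le K\zeta^3\big(2+4\eta+K\eta^3+3/K\big)\le2^{3\alpha}K\zeta^3,
\]
as required. The case $n=0$ is the first claim. The second follows from $\eta+\eta^2+K\eta^3\le3\eta$.
\end{proof}

For $\ell=[x,y]$, the \emph{holonomy} $U(\ell)=U(x,y)$ is $U_{0,1}$ for the path $X=\ell_A$. It is multiplicative along lines, satisfies $U(y,x)=U(x,y)^{-1}$, and equals $1$ on vertical segments. Set
\[
\tau=(\eta_0/2R)^{1/\alpha}\le T .
\]
For $|\ell|\le\tau$, Lemma~\ref{lem:Davie} with $\eta=R|\ell|^\alpha$ gives
\begin{equation}\label{eq:Uexp}
\|U(\ell)\|\le2,\qquad U(\ell)=V(\ell)+O(R^3|\ell|^{3\alpha})=1+A(\ell)+O(R^2|\ell|^{2\alpha}).
\end{equation}

\begin{proposition}\label{prop:triangle}
Let $P\subset\Lambda$ be a possibly degenerate triangle with vertices $x,y,z$ and diameter at most $\tau$. Then
\[
\|U(x,y)U(y,z)-U(x,z)\|\lesssim R|P|^\alpha .
\]
\end{proposition}

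\begin{proof}
We first take $\ell\sim\bar\ell$ with a common endpoint and $L=|\ell|\vee|\bar\ell|\le\tau$. With $S=\Area(\ell,\bar\ell)$, we claim that
\begin{equation}\label{eq:vee}
\|U(\ell)-U(\bar\ell)\|\lesssim RS^\alpha .
\end{equation}
If $S=0$, the segments coincide or are both vertical, and the claim is trivial.

Suppose $S>0$. The vertical gap between the segments is affine and vanishes at one end, so its maximum is twice its mean. The subsegments with parameters in $[s,t]$ therefore enclose an area of at most $2S(t-s)$. Put $\delta=(2S/L)^\alpha$, and consider the path $X=(\ell_A,\bar\ell_A)$ in $\cE_\delta$. By \eqref{eq:level1} and \eqref{eq:level2},
\[
\|X_{s,t}\|_\delta\le2RL^\alpha(t-s)^\alpha,\qquad \|\bX_{s,t}\|_\delta\le2R^2L^{2\alpha}(t-s)^{2\alpha}.
\]
Lemma~\ref{lem:Davie} applies in $\cE_\delta$ with $\eta=2RL^\alpha\le\eta_0$. It gives $\|U(\ell)-U(\bar\ell)\|\le3\eta\delta=6R(2S)^\alpha$, which proves \eqref{eq:vee}.

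By the first bound in \eqref{eq:Uexp}, the proposition is equivalent to $U(x,y)U(y,z)U(z,x)=1+O(R|P|^\alpha)$. Permuting the vertices conjugates or inverts this product, and all the factors involved are bounded. We may therefore assume $x_1\le y_1\le z_1$.

Choose $p\in[x,z]$ with $p_1=y_1$. Then
\[
U(x,y)U(y,z)-U(x,z)=\big(U(x,y)-U(x,p)\big)U(y,z)+U(x,p)\big(U(y,z)-U(p,z)\big).
\]
Both differences on the right are covered by \eqref{eq:vee}, and the two areas add up to $|P|$.
\end{proof}

\section{Rough Uhlenbeck compactness}\label{sec:RUC}

\subsection{Bounds on the transformed connection}\label{sec:apriori}

Let $B=A^g$, which is a smooth form. Its holonomy is $W(x,y)=g(x)U(x,y)g(y)^{-1}$. Put
\[
\Xi(x,y)=W(x,y)-1=\big(g(x)U(x,y)-g(y)\big)g(y)^{-1}.
\]
Proposition~\ref{prop:controlled} and \eqref{eq:Uexp} give
\begin{equation}\label{eq:Xi}
\|\Xi(\ell)\|\lesssim R^2|\ell|^{2\alpha}\qquad\text{for }|\ell|\le\tau.
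\end{equation}
Since $g^{\pm1}$ is bounded, Proposition~\ref{prop:triangle} also holds with $W$ in place of $U$.

Let $\mathcal D_n(\ell)$ be the partition of $\ell$ into $2^n$ equal pieces, and let $I^-,I^+$ be the first and second halves of a piece $I$. As $B$ is smooth, $|I|^{-2}\|\Xi(I)-B(I)\|$ is bounded, so $\sum_{I\in\mathcal D_n(\ell)}\Xi(I)\to B(\ell)$. Multiplicativity of $W$ gives $\Xi(I)=\Xi(I^-)+\Xi(I^+)+\Xi(I^-)\Xi(I^+)$. Telescoping, we obtain
\begin{equation}\label{eq:series}
B(\ell)=\Xi(\ell)-\sum_{n\ge0}\ \sum_{I\in\mathcal D_n(\ell)}\Xi(I^-)\Xi(I^+).
\end{equation}

Call $[x,y]$ and $[\bar x,\bar y]$ \emph{$(h,L)$-close} if both have length at most $L$ and $|x-\bar x|,|y-\bar y|\le h$. If both are cut into $k$ equal pieces, then corresponding pieces are $(h,L/k)$-close.

\begin{lemma}\label{lem:close}
If $\ell,\bar\ell$ are $(h,L)$-close and $L\le\tau/2$, then $\|B(\ell)-B(\bar\ell)\|\lesssim R^2(hL)^\alpha$.
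\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Xiclose}
\|\Xi(\ell)-\Xi(\bar\ell)\|\lesssim R^2(hL)^\alpha .
\end{equation}
For $h\ge L$ this follows from \eqref{eq:Xi}. Let $h\le L$, and write $\ell=[x,y]$, $\bar\ell=[\bar x,\bar y]$. The triangles with vertices $x,y,\bar y$ and $x,\bar x,\bar y$ have diameter at most $\tau$ and area at most $hL$. Applying Proposition~\ref{prop:triangle} to both gives
\[
W(x,y)W(y,\bar y)=W(x,\bar x)W(\bar x,\bar y)+O(R(hL)^\alpha).
\]
By \eqref{eq:Xi}, the factors $W(y,\bar y)$ and $W(x,\bar x)$ are $1+O(R^2h^{2\alpha})$. Since $h^{2\alpha}\le(hL)^\alpha$, this proves \eqref{eq:Xiclose}.

Now subtract the series \eqref{eq:series} for $\ell$ and for $\bar\ell$. By \eqref{eq:Xi} and \eqref{eq:Xiclose}, each of the $2^n$ differences at level $n$ is bounded by a multiple of $R^2(2^{-n}L)^{2\alpha}\cdot R^2(2^{-n}hL)^\alpha$. Hence
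\[
\|B(\ell)-B(\bar\ell)\|\lesssim R^2(hL)^\alpha\Big(1+R^2L^{2\alpha}\sum_{n\ge0}2^{n(1-3\alpha)}\Big).
\]
The sum converges because $\alpha>\frac13$, and $R^2L^{2\alpha}\le1$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Under Assumption~\ref{ass}, one has $|B|_\beta\lesssim R^\theta$. Moreover,
\begin{equation}\label{eq:germ}
\|B(\ell)-\Theta(\ell)\|\lesssim R^3|\ell|^{3\alpha}\qquad\text{for }|\ell|\le\tau .
\end{equation}
\end{proposition}

\begin{proof}
A segment $[x,y]$ of length at most $L$ is $(L,L)$-close to $[x,x]$. So Lemma~\ref{lem:close} shows that $\|B(\ell)\|\lesssim1$ for $|\ell|\le\tau/2$. Recall that $R$ is a constant multiple of $\tau^{-\alpha}$, and that $\beta/2\le\alpha$. For $(h,L)$-close segments with $L\le\tau/2$, we thus have
\[
\|B(\ell)-B(\bar\ell)\|\lesssim\min\{1,(hL/\tau^2)^\alpha\}\le(hL/\tau^2)^{\beta/2}.
\]
For general $L\le\frac14$, cut both segments into $k=\lceil1/\tau\rceil$ equal pieces and sum. This gives
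\begin{equation}\label{eq:global}
\|B(\ell)-B(\bar\ell)\|\lesssim k\Big(\frac{hL}{k\tau^2}\Big)^{\beta/2}\lesssim\tau^{-1-\beta/2}(hL)^{\beta/2}\lesssim R^\theta(hL)^{\beta/2}.
\end{equation}
Taking $\bar\ell=[x,x]$ and $h=L=|\ell|$ yields $\|B(\ell)\|\lesssim R^\theta|\ell|^\beta$.

Next, let $P$ be a triangle with vertices $x,y,z$ whose longest side $[x,z]$ has length $L\le\frac14$. Let $p\in[x,z]$ be the foot of the altitude from $y$, and put $h=|y-p|$, so that $hL=2|P|$. Up to sign,
\[
B(\partial P)=\big(B([x,y])-B([x,p])\big)+\big(B([y,z])-B([p,z])\big).
\]
Both pairs of segments are $(h,L)$-close. By \eqref{eq:global}, $\|B(\partial P)\|\lesssim R^\theta|P|^{\beta/2}$. Thus $|B|_\beta\lesssim R^\theta$.

Finally, let $\ell=[x,y]$ and $\eta=R|\ell|^\alpha$, with $|\ell|\le\tau$. By \eqref{eq:Xi} and \eqref{eq:series}, $B(\ell)=\Xi(\ell)+O(\eta^4)$. By \eqref{eq:Uexp}, \eqref{eq:Xi} and Proposition~\ref{prop:controlled},
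\[
\Theta(\ell)=\Xi(\ell)\,g(y)g(x)^{-1}+O(\eta^3)=\Xi(\ell)+O(\eta^3).
\]
This proves \eqref{eq:germ}.
\end{proof}

\subsection{Proof of the main results}

From now on $\cE=\Mat$ with the operator norm. Constants may also depend on $G$, through the comparison of this norm with the given norms on $\fg$, $\fg\otimes\fg$ and $\Mat$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Smooth forms.} For a smooth $\fg$-valued $A=A_1\dd x_1$, let $\boldsymbol g_T(\bfA)=g$ be given by \eqref{eq:ODE}. It is smooth and $G$-valued, and it equals $1$ if $A=0$. Let $B=gAg^{-1}-(\dd g)g^{-1}$.

Let $\bar A$ be a second such form. Put $D=\tn{\bfA;\bar\bfA}_{\alpha\ax}$, which we may assume is positive, and let $R$ be as in the theorem. Then $D\le R$ and $T^{-\alpha}\le R$.

Since $\psi$ is linear in $A$, Lemma~\ref{lem:moll} applied to $A-\bar A$ gives $\|\psi_t-\bar\psi_t\|\lesssim Dt^{\alpha-1}$. Moreover, $\partial_t(g_t\bar g_t^{-1})=g_t(\psi_t-\bar\psi_t)\bar g_t^{-1}$, and $g_t,\bar g_t$ are unitary. Hence there is a constant $C_1\ge1$ such that, for all $t\in[0,T]$,
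\[
\|g_t-\bar g_t\|=\|g_t^{-1}-\bar g_t^{-1}\|=\|g_t\bar g_t^{-1}-1\|\le C_1T^\alpha D=:\delta .
\]

Regard $(A,\bar A)$ as a single form with values in $\cE_\delta$. The corresponding solution of \eqref{eq:ODE} is $(g_t,\bar g_t)$, and $\|(g_t,\bar g_t)^{\pm1}\|_\delta\le2$ by the choice of $\delta$. This form satisfies \eqref{eq:level1} with $R$ replaced by a multiple of
\[
R+D/\delta\le R+T^{-\alpha}\le2R,
\]
and \eqref{eq:level2} with $R^2$ replaced by a multiple of
\[
R^2+D^2/\delta\le R^2+T^{-\alpha}D\le2R^2.
\]
So Assumption~\ref{ass} holds in $\cE_\delta$, with $R$ replaced by a constant multiple of $R$.

Propositions~\ref{prop:controlled} and~\ref{prop:apriori} now apply to $(g,\bar g)$ and $(B,\bar B)$. Reading off the difference of the two components, we get
\begin{equation}\label{eq:smooth}
|B-\bar B|_\beta\lesssim\delta R^\theta,\qquad \tn{g;\bar g}_{2\alpha}\lesssim\delta R^2.
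\end{equation}
These are the bounds \eqref{eq:main} for smooth forms.

\smallskip
\emph{Passage to the limit.} Let $\bfA\in\RAF$, and let $\bfA_n\to\bfA$ be lifts of smooth forms. Denote the associated objects by $g^n$, $B_n$ and $\Theta_n$.

By \eqref{eq:smooth}, the $g^n$ and their remainders are Cauchy in the norms defining $\tn{\cdot\,;\cdot}_{2\alpha}$, and the smooth forms $B_n$ are Cauchy in $\Omega^1_\beta$. The limits $g$ and $B$ do not depend on the approximating sequence, and \eqref{eq:smooth} passes to the limit. Since $G$ is closed, $g$ is $G$-valued. The remainders converge pointwise to $r^g$, so $g\in\fG_A^{2\alpha}$. We set $\boldsymbol g_T(\bfA)=g$.

It remains to identify $B$ with $A^g$. The forms $A_n$ satisfy Assumption~\ref{ass} in $\cE$ with a common value of $R$, so \eqref{eq:germ} holds uniformly in $n$. Also $\Theta_n(I)\to\Theta(I)$ for each segment $I\in\cX$. Therefore $\|B(I)-\Theta(I)\|\lesssim R^3|I|^{3\alpha}$ for all sufficiently short $I$. Since $B$ is additive and $3\alpha>1$, the Riemann sums in \eqref{eq:Riemann} converge to $B(\ell)$. Thus $A^g=B\in\Omega^1_\beta$.
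\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CKM}]
For (a), note that $R\le3(1+\tn{\bfA}_{\alpha\ax}+\tn{\bar\bfA}_{\alpha\ax})$. As $\theta\ge1$, we also have $\theta\le2\theta-1=\frac{2+\beta-\alpha}{\alpha}$. The second bound therefore follows from \eqref{eq:main}. The first is the case $\bar\bfA=0$, for which $\bar g=1$ and $\bar A^{\bar g}=0$.

For (b), insert $R\le5R_0$ and $T^\alpha\le R_0^{-1}$ into \eqref{eq:main}.
\end{proof}

\end{document}
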